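\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defn}[lem]{Definition}
\newtheorem{asp}[lem]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbr}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\Om}{\Omega}
\newcommand{\GD}{{\Gamma_D}}
\newcommand{\GN}{{\Gamma_N}}
\newcommand{\HD}{H^1_D}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}

\title{Time-periodic flows in semiconductor devices\\
with large voltages and arbitrary oxide interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the drift-diffusion model for electrons and holes in a three-dimensional
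Lipschitz domain, with a mixed Dirichlet--Robin condition for the potential.
Kan and Suzuki obtained uniform-in-time bounds when the Robin coefficient is small,
and a globally stable time-periodic solution when the data are also close to thermal
equilibrium. We prove the bounds and the existence of a time-periodic solution with
no smallness assumption. The mobilities may differ, and the recombination may be of
Shockley--Read--Hall, radiative or Auger type, or absent. For any Robin coefficient,
the periodic solution is unique and globally exponentially stable if the data are
close to equilibrium in a time-averaged sense. This includes a class of alternating
voltages of any amplitude and high frequency. The main new tool is an estimate of the
potential by the entropy production.
\end{abstract}

\begin{description}
\item[{\it Keywords:}] drift-diffusion model; Robin boundary condition; absorbing set;
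time-periodic solution; global stability
\item[{\it 2020 Mathematics Subject Classification:}] 35B10; 35B35; 35B40; 35B45; 82D37
\end{description}

\section{Drift-diffusion model}

We study the long-time behavior of the charge carriers in a semiconductor device when
the applied voltages are large and vary in time. The device fills a domain
$\Om\subset\bbr^3$. On a time interval $I$, the densities $n,p$ of electrons and holes
and the potential $v$ obey the equations of van Roosbroeck \cite{vR}:
\begin{subequations}\label{dd}
\begin{equation}
\left\{\begin{aligned}
&n_t=\mu_n\nabla\cdot(\nabla n-n\nabla v)-R(n,p),\\
&p_t=\mu_p\nabla\cdot(\nabla p+p\nabla v)-R(n,p),\\
&\ve\Delta v=n-p-D(x)
\end{aligned}\right.\qquad\text{in }I\times\Om.
\end{equation}
The mobilities $\mu_n,\mu_p$ and the scaled permittivity $\ve$ are positive constants,
$D$ is the doping profile, and $R$ is the net recombination rate. The boundary consists
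of the contacts $\GD$ and a part $\GN$ that carriers cannot cross. With $\mathbf n$ the
outward normal, we require
\begin{equation}
\left\{\begin{aligned}
&n=N_b(x),\quad p=P_b(x),\quad v=V_b(t,x)&&\text{on }I\times\GD,\\
&(\nabla n-n\nabla v)\cdot\mathbf n=(\nabla p+p\nabla v)\cdot\mathbf n=0,\quad
\ve\nabla v\cdot\mathbf n+b(x)v=g(t,x)&&\text{on }I\times\GN.
\end{aligned}\right.
\end{equation}
\end{subequations}
The coefficient $b\ge0$ is the capacitance of an oxide layer, such as the one under the
gate of a MOSFET.

The study of the asymptotic behavior goes back to Mock \cite{Mock}, who treated an
insulated device. Gajewski and Gr\"oger \cite{GG86} solved \eqref{dd} globally in time.
For boundary data compatible with thermal equilibrium, they also proved convergence to
a state $(N,P,V)$ with
\begin{equation}\label{equil}
N=1/P=e^{V+\bar\xi},\qquad\bar\xi\in\bbr.
\end{equation}
Away from equilibrium the free energy need not decrease, and even boundedness of
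solutions becomes a problem. Fang and Ito \cite{FI1,FI2} obtained an absorbing set and
an attractor for $b=g=0$. For the related Nernst--Planck--Stokes system, Constantin,
Ignatova and Lee \cite{CIL} obtained an absorbing ball under Dirichlet conditions by a
maximum principle, and Lee \cite{Lee} proved global regularity with a Robin condition
for the potential.

Time-periodic solutions were studied by Seidman \cite{Se} for a generalized model, and
by Kan and Suzuki in one dimension \cite{KS15} and in three dimensions \cite{KS}. The
paper \cite{KS} is our starting point and the closest earlier work. It treats
$\mu_n=\mu_p=1$ with Shockley--Read--Hall recombination. It proves uniform-in-time
bounds if $b$ is small in $L^{q_0}(\GN)$, $q_0>2$. If in addition the boundary data are
close to equilibrium and have small time derivatives, it constructs a unique and
globally stable periodic solution. Recently J\"ungel and Nguyen \cite{JN} studied a
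three-species model in two dimensions with $b=g=0$. Their uniform bounds require that
the data approach equilibrium at an integrable rate, or that the bias be small.

Here we remove the smallness of $b$ from both theorems of \cite{KS}, and we show that a
periodic solution exists however far the data are from equilibrium. Closeness to
equilibrium is used only for uniqueness and stability, and only after averaging in time.

\section{Main theorems}

We follow the notation of \cite{KS}. The norms of $L^q(\Om)$, $L^q(\Gamma)$ and
$H^1(\Om)$ are $|\cdot|_q$, $|\cdot|_{q,\Gamma}$ and $\|\cdot\|_1$. The space $\HD$
consists of the functions in $H^1(\Om)$ with zero trace on $\GD$, and $\|\cdot\|_*$ is
the norm of its dual. A prime on a function is a time derivative, and a prime on an
exponent is the H\"older conjugate. We write $s_+=\max\{s,0\}$, and
$n_M=\max\{n,M\}$, $p_M=\max\{p,M\}$ for a level $M>0$. Put
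\begin{gather*}
a(u,\phi):=\ve\int_\Om\nabla u\cdot\nabla\phi\,dx+\int_\GN bu\phi\,dS,\qquad
\langle f(t),\phi\rangle:=\int_\GN g(t)\phi\,dS-a(V_b(t),\phi),\\
\xi_n:=\log N_b-V_b,\qquad \xi_p:=\log P_b+V_b,
\end{gather*}
where $f(t)$ is regarded as an element of $(\HD)^*$.

\begin{asp}\label{asp}
The following hold with some $\rho\in(3,\infty)$, $r\in(2,4]$ and $C_0>0$.
\begin{enumerate}
\item[(H1)] $\Om\subset\bbr^3$ is a bounded connected Lipschitz domain,
$\GD\subset\partial\Om$ is a Borel set of positive area, and
$\GN=\partial\Om\setminus\GD$.
\item[(H2)] $R(n,p)=Q(n,p)(np-1)$, where $Q:[0,\infty)^2\to[0,\infty)$ is Lipschitz
continuous.
\item[(H3)] $b\ge0$ and $\log N_b,\log P_b\in H^1(\Om)$. The maps
$V_b:\bbr\to H^1(\Om)$ and $g:\bbr\to L^r(\GN)$ are measurable. For every $t$, each of
\begin{gather*}
|\log N_b|_\infty,\quad|\log P_b|_\infty,\quad|V_b(t)|_\infty,\quad\|V_b(t)\|_1,\quad
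|\nabla\xi_n(t)|_\rho,\quad|\nabla\xi_p(t)|_\rho,\\
|D|_\infty,\quad|b|_{\infty,\GN},\quad|g(t)|_{r,\GN}
\end{gather*}
is at most $C_0$.
\item[(H4)] $\|f(t)-f(s)\|_*\le C_0|t-s|$ for all $s,t\in\bbr$.
\end{enumerate}
\end{asp}

This assumption is in force throughout, and $C_0$ may be arbitrarily large. We call a
quantity \emph{structural} if it depends only on
$\Om,\GD,\ve,\mu_n,\mu_p,Q,\rho,r$ and $C_0$. The letters $c,C$ denote positive
structural constants. Any further dependence is shown by subscripts.

\begin{defn}
A triple $(n,p,v)$ is a solution of \eqref{dd} on an interval $I$ if $n,p\ge0$,
$v-V_b\in C(I;\HD)$,
\[
n-N_b,\ p-P_b\in L^2(J;\HD)\cap L^\infty(J\times\Om),\qquad n',p'\in L^2(J;(\HD)^*)
\]
for all compact intervals $J\subset I$, and, for all $\phi\in\HD$ and a.e.\ $t\in I$,
\begin{subequations}
\begin{gather}
\langle n',\phi\rangle+\int_\Om\{\mu_n(\nabla n-n\nabla v)\cdot\nabla\phi
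+R(n,p)\phi\}\,dx=0,\label{wn}\\
\langle p',\phi\rangle+\int_\Om\{\mu_p(\nabla p+p\nabla v)\cdot\nabla\phi
+R(n,p)\phi\}\,dx=0,\label{wp}\\
a(v,\phi)=\int_\Om(p-n+D)\phi\,dx+\int_\GN g\phi\,dS.\label{wv}
\end{gather}
\end{subequations}
A time-periodic solution is a solution on $\bbr$ that is periodic in $t$.
\end{defn}

Since $n,p\in C(I;L^2(\Om))$, equation \eqref{wv} holds for every $t\in I$. Our first
two theorems contain no smallness condition.

\begin{thm}\label{T1}
For all nonnegative $n_0,p_0\in L^\infty(\Om)$, problem \eqref{dd} has a unique solution
on $[0,\infty)$ with $(n,p)(0)=(n_0,p_0)$. There is a structural constant $\hat C$ such
that every solution on an interval with $\sup I=\infty$ satisfies
\begin{equation}\label{bounds}
\hat C^{-1}\le n(t),\,p(t)\le\hat C\quad\text{a.e.\ in }\Om
\end{equation}
for all sufficiently large $t$.
\end{thm}

\begin{thm}\label{T2}
If $V_b$ and $g$ have period $T_*>0$ in $t$, then \eqref{dd} has a time-periodic solution
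with period $T_*$. It satisfies \eqref{bounds} for all $t$.
\end{thm}

We measure the distance of the data from equilibrium by
\[
\omega:=|\log(N_bP_b)|_{1,\GD}+\sup_{t\in\bbr}\,\inf_{\bar\xi,\bar g}\,\sup_{0\le s\le1}
\left\{\Big|\int_t^{t+s}(\xi_n-\bar\xi)\,d\tau\Big|_{1,\GD}
+\Big|\int_t^{t+s}(g-\bar g)\,d\tau\Big|_{1,\GN}\right\},
\]
where $\bar\xi$ ranges over $\bbr$ and $\bar g$ over $L^1(\GN)$. The time integrals are
inside the norms, so fast oscillations contribute little to $\omega$.

\begin{thm}\label{T3}
There are structural constants $\omega_0,c>0$ such that, if $\omega<\omega_0$, any two
solutions $(n_i,p_i,v_i)$, $i=1,2$, defined for all large $t$ satisfy
\[
\limsup_{t\to\infty}e^{ct}\big(|n_1-n_2|_2+|p_1-p_2|_2+\|v_1-v_2\|_1
+|v_1-v_2|_\infty\big)(t)<\infty.
\]
If moreover $V_b$ and $g$ have period $T_*$, then the time-periodic solution is unique
and attracts every solution at this rate.
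\end{thm}

\begin{cor}\label{cor}
Let $(N_b,P_b,V_0,D,b,g_0)$ be time-independent data satisfying Assumption~\ref{asp},
such that $N_bP_b=1$ and $\log N_b-V_0$ is constant on $\GD$. Let
$U\in W^{1,\rho}(\Om)$ and $g_1\in L^r(\GN)$ satisfy $a(U,\phi)=\int_\GN g_1\phi\,dS$
for $\phi\in\HD$. For every $A>0$ there is $T_0>0$ with the following property. If
$\alpha:\bbr\to[-A,A]$ is measurable, has period $T_*<T_0$ and has mean zero, then
\eqref{dd} with
\[
V_b=V_0+\alpha(t)U,\qquad g=g_0+\alpha(t)g_1
\]
has a unique time-periodic solution, and this solution is globally exponentially stable.
\end{cor}

\begin{rem}
(i) Condition (H2) includes the Shockley--Read--Hall rate $Q=c_R/(n+p+2)$, the radiative
rate $Q=\mathrm{const}$, the Auger rate $Q=c_nn+c_pp$, their sums, and $Q=0$.

(ii) The parameter used in \cite{KS} is
\[
\delta=\sup_t\big(|\nabla\xi_n|_\infty^2+|\nabla\xi_p|_\infty^2+\|V_b'\|_{W^{1,\rho}}
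+|g'|_{r,\GN}\big)+|\log(N_bP_b)|_\infty.
\]
The standing assumptions of \cite{KS}, which include $\delta<\infty$, imply
Assumption~\ref{asp} after $C_0$ is enlarged and $r$ is replaced by $\min\{r,4\}$. The
Poincar\'e and trace inequalities give $\omega\le C(\delta+\sqrt\delta)$. Hence
Theorems~\ref{T1}--\ref{T3} contain \cite[Theorems 2.3 and 2.4]{KS}, with the hypothesis
on $|b|_{q_0,\GN}$ deleted.

(iii) In Corollary~\ref{cor}, $U$ is the potential that a unit signal creates in the
device without charges. Its regularity $U\in W^{1,\rho}$ for some $\rho>3$ is known for
many device geometries; see \cite{DKR}. For $\alpha=A\sin(2\pi t/T_*)$ and $U\ne0$ we
have $\delta\to\infty$ as $T_*\to0$, so the corollary is not covered by \cite{KS} even
when $b=0$.

(iv) We do not claim uniqueness for large $\omega$; see \cite[Remark 2.5]{KS} for
references on multiple stationary solutions. The constants $\hat C$ and $\omega_0$ come
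partly from compactness arguments and are not explicit.
\end{rem}

There are two obstacles to Theorem~\ref{T1}. The first is the boundary integral of $bv$,
which has no sign when \eqref{wv} is tested with a function of $n$ and $p$. In \cite{KS}
it is estimated through $|n-p|_1$, and this is where $b$ must be small. We test
\eqref{wv} with $(v-\lambda p)_+$ instead. The boundary integral then has the favorable
sign, and we control $\nabla v$ where $p<v/\lambda$. Where $v$ is large and
$p\ge v/\lambda$, the entropy production controls $\nabla(v+\log p)$. The two estimates
fit together into a bound for a single $H^1$ function lying above $v$
(Lemma~\ref{Lpot}).

The second obstacle is that, without recombination, the entropy production grows only
linearly in the number of carriers, as does the energy supplied through the contacts. We
correct the free energy by a linear functional built from a Hardy-type inequality
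(Lemma~\ref{Lchi}). The corrected functional is still convex, so Theorem~\ref{T2}
follows from Schauder's theorem.

Section~\ref{S3} collects the tools. Theorem~\ref{T1} is proved in Section~\ref{S4}. In
Section~\ref{S5} we compare two solutions, and in Section~\ref{S6} we prove the
remaining results.

\section{Preliminaries}\label{S3}

Put $\sigma:=e^{C_0}$, so that $\sigma^{-1}\le N_b,P_b\le\sigma$. Exchanging electrons
with holes and reversing the signs of $v,V_b,D,g$ preserves the form of the problem. We
refer to this as symmetry.

If $u-W\in\HD$ and $a(u,\phi)=\int_\Om\tilde f\phi\,dx+\int_\GN\tilde g\phi\,dS$ for all
$\phi\in\HD$, then the Lax--Milgram theorem and \cite[Lemma 3.2]{KS} give
\begin{equation}\label{ell}
\|u\|_1+|u|_\infty\le C(|\tilde f|_2+|\tilde g|_{r,\GN}+\|W\|_1+|W|_\infty).
\end{equation}

Let $\phi\in\HD$. The Poincar\'e, Sobolev and trace inequalities yield
\begin{equation}\label{sob}
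|\phi|_{3m/(3-m)}+|\phi|_{2m/(3-m),\GN}\le C_m|\nabla\phi|_m\qquad(1\le m\le2).
\end{equation}
Taking $1/m=1-2/(3s)$ with $s=4$ and $s=r$, and using H\"older's inequality, we get
\begin{equation}\label{supp}
|\phi|_{4/3,\GN}\le C|\{\phi\ne0\}|^{1/3}|\nabla\phi|_2,\qquad
|\phi|_1+|\phi|_{r',\GN}\le C|\{\phi\ne0\}|^{\gamma/2}|\nabla\phi|_2,
\end{equation}
where $\gamma:=1-4/(3r)>1/3$. Set $[\phi]^2:=|\phi|_2^2+|\phi|_{2r',\GN}^2$. Since
$2r'<4$, Nash's inequality and trace interpolation \cite[Lemma 3.3]{KS} give, with a
structural $\beta>0$,
\begin{equation}\label{nash}
|\phi|_2^{10/3}\le C|\nabla\phi|_2^2|\phi|_1^{4/3},\qquad
[\phi]^2\le\kappa|\nabla\phi|_2^2+C\kappa^{-\beta}|\phi|_1^2\quad(0<\kappa\le1).
\end{equation}
Since $r\le4$, we also have
\begin{equation}\label{bdry}
|g-bv|_{r,\GN}\le C(1+\|v\|_1),\qquad
\int_\GN|g-bv|\phi^2dS\le C(1+\|v\|_1)[\phi]^2.
\end{equation}
If $y\ge0$ is absolutely continuous and $y'+cy^{1+\kappa}\le A$ for $t>t_0$, where
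$\kappa,A>0$, then
\begin{equation}\label{ode}
y(t)\le(A/c)^{1/(1+\kappa)}+(c\kappa(t-t_0))^{-1/\kappa},
\end{equation}
because the right-hand side is a supersolution.

Let $F\in C^1([0,\infty))$ vanish on $[\sigma^{-1},\sigma]$ and have a locally Lipschitz
derivative $\dot F$. Put $G(s):=s\dot F(s)-F(s)$, so that $n\nabla\dot F(n)=\nabla G(n)$.
Testing \eqref{wn} with $\dot F(n)$ and \eqref{wv} with $G(n)$, we find
\begin{multline}\label{ren}
\frac1{\mu_n}\frac d{dt}\int_\Om F(n)\,dx+\int_\Om\ddot F(n)|\nabla n|^2dx
+\frac1{\mu_n}\int_\Om R\dot F(n)\,dx\\
=\frac1\ve\int_\Om(p-n+D)G(n)\,dx+\frac1\ve\int_\GN(g-bv)G(n)\,dS.
\end{multline}
The identity for $F(p)$ has $\mu_p$ in place of $\mu_n$ and $-G(p)$ in place of $G(n)$.
Here and below, chain rules in $t$ are justified by mollifying in time, which preserves
the Dirichlet values of $n$ and $p$.

The next three lemmas are proved in the Appendix. The first two rest on standard
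methods. We include the first because $V_b$ and $g$ need not be continuous in time.

\begin{lem}\label{Lloc}
For $M\ge\sigma$ there is $\tau_M>0$ such that, for any $t_0$ and any measurable
$0\le n_0,p_0\le M$, problem \eqref{dd} has a solution on $[t_0,t_0+\tau_M]$ with
$(n,p)(t_0)=(n_0,p_0)$ and $n,p\le M+1$.
\end{lem}

\begin{lem}\label{Lmos}
Let $u_1,u_2\in C([t-\tau,t];L^2(\Om))\cap L^2(t-\tau,t;\HD)$ be nonnegative and bounded.
Put
\[
J_q:=\int_\Om\Big(\frac{u_1^q}{\mu_n}+\frac{u_2^q}{\mu_p}\Big)dx,\qquad
K_q:=|\nabla u_1^{q/2}|_2^2+|\nabla u_2^{q/2}|_2^2.
\]
Suppose that $J_1\le A$ on $[t-\tau,t]$ and that, for every $q\ge2$, $J_q$ is absolutely
continuous with
\begin{equation}\label{mos}
J_q'+K_q\le Aq\big(1+[u_1^{q/2}]^2+[u_2^{q/2}]^2\big).
\end{equation}
Then $|u_1(t)|_\infty+|u_2(t)|_\infty\le C_{A,\tau}$.
\end{lem}

\begin{lem}\label{Lchi}
For every $\Lambda>0$ there is $\chi_\Lambda\in C_c^\infty(\Om)$ such that
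\[
\int_\Om(\Lambda+\Delta\chi_\Lambda)u^2\,dx\le|\nabla u|_2^2\qquad\text{for all }u\in\HD.
\]
\end{lem}

\section{Upper and lower bounds of solutions}\label{S4}

Given $t$ and nonnegative $n,p\in L^2(\Om)$, let $v\in V_b(t)+\HD$ solve \eqref{wv}.
Then $w:=v-V_b(t)$ satisfies
\begin{equation}\label{weq}
a(w,\phi)=\langle f(t)+D+p-n,\phi\rangle\qquad(\phi\in\HD).
\end{equation}
We define the free energy and its correction by a function $\chi\in C_c^\infty(\Om)$:
\begin{gather*}
E:=\int_\Om\Big(n\log\frac n{N_b}-n+N_b+p\log\frac p{P_b}-p+P_b\Big)dx+\frac12a(w,w),\\
\cL=\cL(t;n,p):=E+\int_\Om\Big(\frac n{\mu_n}+\frac p{\mu_p}\Big)\chi\,dx.
\end{gather*}
Both are convex in $(n,p)$, and continuous in $(t,n,p)$ for the $L^2$ topology. Since
$s\log s$ is superlinear,
\begin{equation}\label{coer}
|n|_1+|p|_1+\|v\|_1\le\cL+C_\chi.
\end{equation}
Theorem~\ref{T1} is a consequence of three propositions.

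\begin{pro}\label{P1}
There are structural $\chi\in C_c^\infty(\Om)$ and $L_*>0$ such that, along every
solution, $\cL$ is locally absolutely continuous in the interior of $I$, and $\cL'\le-1$
for a.e.\ $t$ with $\cL\ge L_*$.
\end{pro}

\begin{pro}\label{P2}
If a solution satisfies $|n|_1+|p|_1+\|v\|_1\le L$ on $[t-\tau,t]$, then
$n(t),p(t)\le C_{L,\tau}$.
\end{pro}

\begin{pro}\label{P3}
If a solution satisfies $n,p\le K$ on $[t-\tau,t]$, then $n(t),p(t)\ge c_{K,\tau}$.
\end{pro}

We first deduce the theorem, and then prove the propositions.

\begin{proof}[Proof of Theorem~\ref{T1}]
Uniqueness follows from Lemma~\ref{Ldiff}(ii) below, whose proof uses only
Section~\ref{S3}. Along the local solution of Lemma~\ref{Lloc}, Proposition~\ref{P1}
gives $\cL(t)\le\max\{\cL(0),L_*\}$. By \eqref{coer} and Proposition~\ref{P2}, $n$ and
$p$ are bounded on the maximal interval of existence. By Lemma~\ref{Lloc}, this interval
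is $[0,\infty)$.

For any solution with $\sup I=\infty$, Proposition~\ref{P1} gives $\cL\le L_*$ for all
large $t$. Now \eqref{bounds} follows from \eqref{coer} and Propositions~\ref{P2}
and~\ref{P3} with $\tau=1$.
\end{proof}

\subsection{Proof of Proposition~\ref{P1}}

The proof of Proposition~\ref{P3} does not use this subsection. We may therefore use the
fact that $n$ and $p$ have positive lower bounds, locally in the interior of $I$. Put
\[
\vp_n:=\log n-v,\quad\vp_p:=\log p+v,\quad
\cD:=n|\nabla\vp_n|^2+p|\nabla\vp_p|^2,\quad X:=1+\int_\Om\cD\,dx.
\]
We start from the usual balance of free energy (cf.\ \cite{GG86,KS}).

\begin{lem}\label{Len}
Along a solution, $E$ is locally absolutely continuous in the interior of $I$, and
\begin{multline*}
E'+\int_\Om\big\{\mu_nn|\nabla\vp_n|^2+\mu_pp|\nabla\vp_p|^2+R\log(np)\big\}dx\\
=\int_\Om\big\{\mu_nn\nabla\vp_n\cdot\nabla\xi_n+\mu_pp\nabla\vp_p\cdot\nabla\xi_p
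+R\log(N_bP_b)\big\}dx+\langle f',w\rangle.
\end{multline*}
\end{lem}

\begin{proof}
By \eqref{weq} and (H4), $w'\in L^2_{\rm loc}(I;\HD)$ and
$a(w',w)=\langle f'+p'-n',w\rangle$. Also $\log(n/N_b)-w=\vp_n-\xi_n$ and
$\log(p/P_b)+w=\vp_p-\xi_p$. Hence
\[
E'=\langle n',\vp_n-\xi_n\rangle+\langle p',\vp_p-\xi_p\rangle+\langle f',w\rangle,
\]
and it remains to insert \eqref{wn} and \eqref{wp}.
\end{proof}

The next three lemmas do not involve the evolution. A \emph{state} is a triple $(n,p,v)$
of functions in $H^1(\Om)\cap L^\infty(\Om)$, with $n,p$ bounded away from zero, that
satisfies the Dirichlet conditions and \eqref{wv} at some time, for some data obeying
Assumption~\ref{asp}. A solution is a state for a.e.\ $t$. Expanding squares, we see
that
\begin{equation}\label{pt}
-\nabla v\cdot\nabla n\le\tfrac14n|\nabla\vp_n|^2,\qquad
\nabla v\cdot\nabla p\le\tfrac14p|\nabla\vp_p|^2.
\end{equation}

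\begin{lem}\label{Lpot}
Every state satisfies $|v|_6+|v|_{4,\GN}+|n-p|_1\le C\sqrt X$.
\end{lem}

\begin{proof}
Let $C_P$ be such that $|\phi|_2^2\le C_P|\nabla\phi|_2^2$ on $\HD$, and put
\[
\lambda:=\max\{1,\,C_0\sigma,\,16C_P/\ve\},\qquad\psi:=(v-\lambda p)_+,\qquad
\Om_+:=\{\psi>0\}.
\]
Since $V_b\le\lambda P_b$, we have $\psi\in\HD$. Moreover $0\le\psi\le v_+$,
$(p-n)\psi\le v_+^2/\lambda$ in $\Om$, and $bv\psi\ge0$ on $\GN$. Testing \eqref{wv} with
$\psi$ and using \eqref{pt}, we obtain
\begin{equation}\label{key}
\ve\int_{\Om_+}|\nabla v|^2dx\le\frac{\ve\lambda}4X+\frac1\lambda|v_+|_2^2
+C(|v_+|_2+|v_+|_{2,\GN}).
\end{equation}

Now define
\[
\tilde p:=\max\{p,v/\lambda\},\qquad\ell:=\lambda+2C_0,\qquad
W:=(v+\log\tilde p-\ell)_+.
\]
On $\GD$ we have $\tilde p=P_b$ and $v+\log\tilde p\le2C_0$, so $W\in\HD$. Where
$\tilde p\le1$ we have $v\le\lambda$, and thus $W=0$. It follows that $\tilde p>1$ on
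$\{W>0\}$, and that
\begin{equation}\label{vW}
v_+\le W+\ell.
\end{equation}
On $\{W>0\}\setminus\Om_+$ we have $p=\tilde p>1$ and $\nabla W=\nabla\vp_p$, so
$|\nabla W|^2\le\cD$. On $\{W>0\}\cap\Om_+$ we have $v>\lambda\ge1$ and
$\nabla W=(1+1/v)\nabla v$, so $|\nabla W|^2\le4|\nabla v|^2$. Therefore \eqref{key} and
\eqref{vW} give
\[
|\nabla W|_2^2\le(1+\lambda)X+\frac{8C_P}{\ve\lambda}|\nabla W|_2^2+C(1+|\nabla W|_2).
\]
By the choice of $\lambda$, $|\nabla W|_2^2\le CX$. Then \eqref{vW} and \eqref{sob} yield
$|v_+|_6+|v_+|_{4,\GN}\le C\sqrt X$. By symmetry the same holds for $(-v)_+$.

Next let $\phi\in\HD$ be the truncation of $(n_\sigma-p_\sigma)/\sqrt X$ to $[-1,1]$. By
\eqref{pt}, $-\nabla v\cdot\nabla\phi\le\cD/(4\sqrt X)$. Hence \eqref{wv} gives
\[
\int_\Om(n-p)\phi\,dx\le\frac\ve4\sqrt X+|D|_1+|g-bv|_{1,\GN}\le C\sqrt X.
\]
The integrand is nonnegative, and it equals $|n-p|$ where $|n-p|\ge\sqrt X+\sigma$. Thus
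$|n-p|_1\le C\sqrt X$.
\end{proof}

The neutral part of the densities is described by $h:=\sqrt{np}$. From
$2\nabla h=h(\nabla\vp_n+\nabla\vp_p)$ we get
\begin{gather}
4|\nabla h|^2\le(n+p)\cD,\qquad0\le n+p-2h=(\sqrt n-\sqrt p)^2\le|n-p|,\label{h1}\\
n\nabla\vp_n+p\nabla\vp_p-2\nabla h
=(\sqrt n-\sqrt p)(\sqrt n\,\nabla\vp_n-\sqrt p\,\nabla\vp_p).\label{h2}
\end{gather}
In the next proof we test \eqref{wv} with functions of $\log(n_M/p_M)$, an idea taken
from \cite[Lemma 4.5]{KS}.

\begin{lem}\label{Lden}
Every state satisfies $|n+p|_s\le C_sX$ for $1\le s<3$, and $\|w\|_1\le CX^{3/4}$.
\end{lem}

\begin{proof}
Let $M\ge\sigma X$ and put $y:=X/M\le1$, $u:=\log(n_M/p_M)\in\HD$ and
$m_k:=|\{|u|>k\}|$. Expanding $|\nabla\vp_n|^2$ on $\{n>M\}$ and $|\nabla\vp_p|^2$ on
$\{p>M\}$, we find
\[
\nabla v\cdot\nabla u\ge\frac12\big(|\nabla\log n_M|^2+|\nabla\log p_M|^2\big)
-\frac\cD{2M}\ge\frac14|\nabla u|^2-\frac\cD{2M}.
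\]
On $\{|u|>1\}$ we have $|n-p|\ge M$, so $m_1\le Cy$ by Lemma~\ref{Lpot}. For $k\ge1$ we
test \eqref{wv} with $\phi=(|u|-k)_+\operatorname{sign}u$. Note that $(n-p)\phi\ge0$, and
that $|\phi|\ge1$ on $\{|u|>k+1\}$. By \eqref{supp} and Lemma~\ref{Lpot},
\[
\frac\ve4|\nabla\phi|_2^2+Mm_{k+1}\le\frac\ve2y
+C\big(\sqrt X\,m_k^{1/3}+m_k^{\gamma/2}\big)|\nabla\phi|_2.
\]
Since $m_{k+1}^{1/3}\le|\phi|_6^2\le C|\nabla\phi|_2^2$, this implies
\[
m_{k+1}^{1/3}+Mm_{k+1}\le C\big(y+Xm_k^{2/3}+m_k^\gamma\big).
\]
If $Xm_k^{2/3}$ is the largest term on the right, we keep the second term on the left.
Otherwise we keep the first. In either case
\[
m_{k+1}\le C\big(y^3+y\,m_k^{2/3}+m_k^{3\gamma}\big).
\]
By induction $m_k\le C_ky^{s_k}$, where $s_1=1$ and
$s_{k+1}=\min\{1+\frac23s_k,\,3\gamma s_k\}$. Because $3\gamma>1$, the sequence $s_k$
increases to $3$.

Fix $k$ with $s_k>s$. Let $Z:=\max\{n,p\}$ where $|\log(n/p)|>k$, and $Z:=0$ elsewhere.
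If $Z>e^kM$, then $|u|>k$. Hence $|\{Z>e^kM\}|\le C_s(X/M)^{s_k}$ for all
$M\ge\sigma X$, and integration over the levels gives $|Z|_s\le C_sX$.

Put $m:=2s/(s+1)$, so that $3m/(3-m)\ge s$. Applying \eqref{sob} to $(h-\sigma)_+$ and
using \eqref{h1}, we get
\[
|h|_s\le C_s(1+|\nabla h|_m)\le C_s\big(1+|n+p|_s^{1/2}X^{1/2}\big).
\]
Since $n+p\le2Z+2e^{k/2}h$, Young's inequality proves the first assertion. Finally,
\eqref{weq} and Lemma~\ref{Lpot} give
\[
a(w,w)\le C\|w\|_1+|n+p|_{6/5}|w|_6\le C\|w\|_1+CX^{3/2},
\]
which proves the second.
\end{proof}

We have no bound for $\nabla\sqrt h$ in terms of $X$, so Lemma~\ref{Lchi} cannot be used
directly. It does apply to limits of states with many carriers.

\begin{lem}\label{Lamb}
Every state satisfies $\int_\Om(\Lambda+\Delta\chi_\Lambda)h\,dx\le X+C_\Lambda$.
\end{lem}

\begin{proof}
Otherwise there are states $(n_k,p_k,v_k)$, possibly for different data with the same
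structural quantities, such that
\begin{equation}\label{contra}
\int_\Om(\Lambda+\Delta\chi_\Lambda)h_k\,dx>X_k+k.
\end{equation}
Then $M_k:=|h_k|_1\to\infty$, and $X_k/M_k$ is bounded. Put $z_k:=h_k/M_k$ and
$\tilde z_k:=(n_k+p_k)/(2M_k)$. By \eqref{h1} and Lemma~\ref{Lpot},
\[
|\tilde z_k-z_k|_1\to0,\qquad\nabla z_k=\sqrt{\tilde z_k}\,Y_k\quad\text{with }
|Y_k|_2^2\le X_k/M_k.
\]
Thus $z_k$ is bounded in $W^{1,1}(\Om)$. Along a subsequence, $z_k\to z$ in $L^1$ with
$|z|_1=1$, $\sqrt{\tilde z_k}\to\sqrt z$ in $L^2$, and $Y_k\rightharpoonup Y$ in $L^2$.
Hence $z_k\rightharpoonup z$ in $W^{1,1}(\Om)$ and $\nabla z=\sqrt z\,Y$. The trace
operator is weakly continuous and $0\le z_k\le\sigma/M_k$ on $\GD$, so $z=0$ on $\GD$.

For $\nu>0$, the function $\sqrt{z+\nu}-\sqrt\nu$ belongs to $\HD$, and its gradient is
bounded pointwise by $|Y|/2$. Letting $\nu\to0$, we get $\sqrt z\in\HD$ and
$|\nabla\sqrt z|_2\le|Y|_2/2$. By \eqref{contra} and Lemma~\ref{Lchi},
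\[
|Y|_2^2\le\liminf_{k\to\infty}\frac{X_k}{M_k}
\le\int_\Om(\Lambda+\Delta\chi_\Lambda)z\,dx\le\frac14|Y|_2^2.
\]
So $Y=0$, and hence $z=0$. This contradicts $|z|_1=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P1}]
Let $\mu:=\min\{\mu_n,\mu_p\}$ and $\mathcal R:=\int_\Om R\log(np)\,dx$. The integrand of
$\mathcal R$ is nonnegative. By Lemmas~\ref{Len} and~\ref{Lden} and the inequalities of
Young and H\"older,
\[
E'+\frac\mu2X+\mathcal R\le C\big(|n+p|_{\rho/(\rho-2)}+|R|_1+X^{3/4}\big).
\]
Choose $s$ with $\rho/(\rho-2)<s<3$ and interpolate between $L^1$ and $L^s$. By
Lemma~\ref{Lden}, the first term on the right is at most $\frac\mu4X+C|n+p|_1$. By
\eqref{h1} and Lemma~\ref{Lpot}, $|n+p|_1\le2|h|_1+C\sqrt X$. Hence there is a structural
$\Lambda>0$ with
\[
E'+\frac\mu4X+\mathcal R\le\frac\mu8\Lambda\int_\Om h\,dx+C(|R|_1+X^{3/4}).
\]

We take $\chi:=\mu\chi_\Lambda/16$. By Lemma~\ref{Lpot}, the $L^1$ norm of \eqref{h2} is
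at most $|n-p|_1^{1/2}(2X)^{1/2}\le CX^{3/4}$. Testing \eqref{wn} with $\chi/\mu_n$ and
\eqref{wp} with $\chi/\mu_p$ therefore gives
\begin{align*}
(\cL-E)'&\le-2\int_\Om\nabla h\cdot\nabla\chi\,dx+C(|R|_1+X^{3/4})\\
&=\frac\mu8\int_\Om h\Delta\chi_\Lambda\,dx+C(|R|_1+X^{3/4}).
\end{align*}
Adding the two estimates and using Lemma~\ref{Lamb}, we obtain a structural $C_1$ with
\[
\cL'+\frac\mu8X+\mathcal R\le C_1(|R|_1+X^{3/4}).
\]
Where $np>e^{C_1}$ we have $C_1|R|\le R\log(np)$. Elsewhere, (H2) and \eqref{h1} give
$|R|\le C(1+n+p)\le C(1+|n-p|)$. So $C_1|R|_1\le\mathcal R+C\sqrt X$, and
\[
\cL'+\frac\mu{16}X\le C.
\]
On the other hand, $\cL\le C(1+|n+p|_2^2+\|w\|_1^2)\le CX^2$ by Lemma~\ref{Lden}. Hence
$\cL'\le-1$ whenever $\cL$ exceeds a structural constant.
\end{proof}

\subsection{Proof of Proposition~\ref{P2}}

We use the monotonicity argument of \cite{GG86}, as in \cite{KS}. For $q\ge2$, take
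$F(s)=(s-\sigma)_+^q$ in \eqref{ren} and in its counterpart for $p$, and add the two
identities. Put $u_1=(n-\sigma)_+$ and $u_2=(p-\sigma)_+$. The function
\[
G(s)=(q-1)(s-\sigma)_+^q+q\sigma(s-\sigma)_+^{q-1}
\]
is nondecreasing, so the term $(p-n)(G(n)-G(p))\le0$ can be dropped. Moreover,
\[
\ddot F(n)|\nabla n|^2\ge2|\nabla u_1^{q/2}|^2,\qquad
0\le G(n)\le Cq(1+u_1^q),\qquad
-R\dot F(n)\le Cq(1+u_1^q+u_2^q),
\]
where we used $-R\le Q\le C(1+n+p)$. The same holds for $p$. With \eqref{bdry}, these
estimates give \eqref{mos} with $A=C_L$. Since $J_1\le C_L$, Lemma~\ref{Lmos} completes
the proof. \qed

\subsection{Proof of Proposition~\ref{P3}}

We work with powers of the logarithm, as in \cite{GG89}. For $\nu>0$ and $q\ge2$, let
\[
z(s):=\big(-\log(\sigma(s+\nu))\big)_+,\qquad F:=z^q,\qquad u_1:=z(n),\qquad u_2:=z(p).
\]
Then $\dot F(s)=-qz^{q-1}/(s+\nu)$, $|G|\le qz^{q-1}+z^q$, and
\[
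\ddot F(n)|\nabla n|^2\ge2|\nabla u_1^{q/2}|^2+qu_1^{q-1}|\nabla u_1|^2.
\]
Since $R\le C_Kn$, we have $-R\dot F(n)\le C_Kqu_1^{q-1}$. Also $|p-n+D|\le C_K$, and
$\|v\|_1\le C_K$ by \eqref{ell}. Thus \eqref{ren}, its counterpart for $p$ and
\eqref{bdry} give
\[
J_q'+K_q+q\sum_{i=1}^2\int_\Om u_i^{q-1}|\nabla u_i|^2dx
\le C_Kq\big(1+[u_1^{q/2}]^2+[u_2^{q/2}]^2\big),
\]
with $C_K$ independent of $\nu$. In particular, \eqref{mos} holds.

For $q=2$, the third term on the left equals $\frac89Z$, where
$Z:=\sum_i|\nabla u_i^{3/2}|_2^2$. By \eqref{sob},
$[u_i]^2\le C(|u_i|_9^2+|u_i|_{6,\GN}^2)\le CZ^{2/3}$. Hence $J_2'+cJ_2^{3/2}\le C_K$,
and \eqref{ode} gives $J_2\le C_{K,\tau}$ on $[t-\tau/2,t]$. Applying Lemma~\ref{Lmos} on
this interval, we get $u_i(t)\le C_{K,\tau}$. It remains to let $\nu\to0$. \qed

\section{Estimates of the difference of solutions}\label{S5}

For two solutions $(n_i,p_i,v_i)$, $i=1,2$, with the same data, put
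\[
\zeta:=n_1-n_2,\quad\vt:=p_1-p_2,\quad\eta:=v_1-v_2,\quad y:=|\zeta|_2^2+|\vt|_2^2.
\]
This section establishes a contraction property.

\begin{pro}\label{P4}
There are structural $\omega_0,\tau_0,T>0$ such that, if $\omega<\omega_0$ and both
solutions satisfy \eqref{bounds} on $[t_0-\tau_0,\infty)$, then
$y(t_0+T)\le\frac12y(t_0)$.
\end{pro}

For $\phi\in\HD$, the differences satisfy
\begin{equation}\label{deq}
\begin{gathered}
\langle\zeta',\phi\rangle+\int_\Om\{\mu_n(\nabla\zeta-\zeta\nabla v_1-n_2\nabla\eta)
\cdot\nabla\phi+\tilde R\phi\}\,dx=0,\\
\langle\vt',\phi\rangle+\int_\Om\{\mu_p(\nabla\vt+\vt\nabla v_1+p_2\nabla\eta)
\cdot\nabla\phi+\tilde R\phi\}\,dx=0,\\
a(\eta,\phi)=\int_\Om(\vt-\zeta)\phi\,dx,
\end{gathered}
\end{equation}
where
\begin{equation}\label{Rt}
\tilde R=Q(n_1,p_1)(p_1\zeta+n_2\vt)+\{Q(n_1,p_1)-Q(n_2,p_2)\}(n_2p_2-1).
\end{equation}
By \eqref{ell},
\begin{equation}\label{eta}
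\|\eta\|_1+|\eta|_\infty\le C\sqrt y.
\end{equation}
Part (i) of the next lemma adapts \cite[Lemma 5.3]{KS}.

\begin{lem}\label{Ldiff}
Let $n_i,p_i\le K$ on a compact interval $J$. Then, on $J$,
\begin{enumerate}
\item[(i)] $|\phi\nabla v_i|_2\le C_K\|\phi\|_1$ for all $\phi\in\HD$;
\item[(ii)] $y'+c(\|\zeta\|_1^2+\|\vt\|_1^2)\le C_Ky$ and
$\|\zeta'\|_*+\|\vt'\|_*\le C_K(\|\zeta\|_1+\|\vt\|_1)$;
\item[(iii)] $\int_J(\|n_i\|_1^2+\|p_i\|_1^2+\|n_i'\|_*^2+\|p_i'\|_*^2)\,dt\le C_K(1+|J|)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{ell}, $\|v_i\|_1+|v_i|_\infty\le C_K$. For bounded $\phi$, test \eqref{wv} with
$v_i\phi^2$. By \eqref{bdry},
\[
|\phi\nabla v_i|_2^2\le C_K\big(|\phi\nabla v_i|_2|\nabla\phi|_2+[\phi]^2\big).
\]
This gives (i) for bounded $\phi$, and the general case follows by truncation.

Testing \eqref{wv} with $\zeta^2$ gives
$|\int_\Om\zeta\nabla v_1\cdot\nabla\zeta\,dx|\le C_K[\zeta]^2$. So \eqref{deq} with
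$\phi=\zeta$ yields
\[
\tfrac12(|\zeta|_2^2)'+\mu_n|\nabla\zeta|_2^2
\le C_K\big([\zeta]^2+\sqrt y\,|\nabla\zeta|_2+y\big).
\]
The same holds for $\vt$, and \eqref{nash} gives the first inequality in (ii). The second
follows from \eqref{deq}, \eqref{eta} and (i).

For (iii), test \eqref{wn} with $n_i-N_b$ and \eqref{wp} with $p_i-P_b$. The drift and
reaction terms are bounded in $L^2(\Om)$, and $\|N_b\|_1+\|P_b\|_1\le C$ by (H3). This
bounds the $H^1$ norms, and the equations then bound the time derivatives.
\end{proof}

Consider now a sequence of data with the same structural quantities and with
$\omega^k\to0$. After passing to a subsequence, we may assume that
$\log N_b^k,\log P_b^k$ converge weakly in $H^1(\Om)$, and that $D^k,b^k,V_b^k,g^k$
converge weakly-$*$ in $L^\infty(\Om)$, $L^\infty(\GN)$, $L^\infty(\bbr;H^1(\Om))$ and
$L^\infty(\bbr;L^r(\GN))$, respectively. We write the limits without the index $k$.

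\begin{lem}\label{Llim}
For such a sequence of data, let $(n^k,p^k,v^k)$ be solutions satisfying \eqref{bounds}
on $[-k,\infty)$. Then, along a subsequence,
\[
(n^k,p^k)\to(N,P)\text{ in }L^2_{\rm loc}(\bbr;L^2(\Om))^2,\qquad
v^k\rightharpoonup V\text{ in }L^2_{\rm loc}(\bbr;H^1(\Om)).
\]
The limit is a stationary solution of the form \eqref{equil}, and it depends only on the
limit data.
\end{lem}

\begin{proof}
The traces of $\log N_b^k$ and $\log P_b^k$ converge in $L^2(\partial\Om)$, so
$N_bP_b=1$ on $\GD$. Fix $t$ and choose almost optimal $\bar\xi^k,\bar g^k$ in the
definition of $\omega^k$. Taking $s=1$, we see that $\bar\xi^k$ converges and that
$\bar g^k$ converges weakly in $L^1(\GN)$. Letting $k\to\infty$ for each $s\in[0,1]$, we
find that $\xi_n$ is constant on $(t,t+1)\times\GD$ and that $g$ is independent of time
on $(t,t+1)$, up to null sets. As $t$ is arbitrary, $\xi_n$ equals one constant
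$\bar\xi$ on $\bbr\times\GD$, and $g$ is independent of time.

By Lemma~\ref{Ldiff}(iii), the Aubin--Lions lemma and \eqref{ell}, a subsequence
converges in the stated sense to some $(n,p,v)$ satisfying \eqref{bounds} on $\bbr$. We
can pass to the limit in \eqref{wn} and \eqref{wp}. We can also do so in \eqref{wv}:
$b^k$ is independent of $t$, and $\int\psi(t)v^k\,dt$ converges strongly in $L^2(\GN)$
for every $\psi\in C_c^\infty(\bbr)$. Thus $(n,p,v)$ is a solution on $\bbr$ for the
time-independent data $(N_b,1/N_b,\log N_b-\bar\xi,D,b,g)$, which satisfy
Assumption~\ref{asp} with a larger $C_0$.

For these data the right-hand side in Lemma~\ref{Len} vanishes, so
$E'\le-c\int_\Om\cD\,dx$. By \eqref{bounds} and convexity, for all $s$ and a.e.\ $t$,
\begin{align*}
E(s)-E(t)\ge{}&\int_\Om\big\{(\vp_n(t)-\bar\xi)(n(s)-n(t))
+(\vp_p(t)+\bar\xi)(p(s)-p(t))\big\}dx\\
&+\frac1{2\hat C}\big(|n(s)-n(t)|_2^2+|p(s)-p(t)|_2^2\big).
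\end{align*}
Since $\vp_n-\bar\xi$ and $\vp_p+\bar\xi$ belong to $\HD$, the inequalities of Young and
Poincar\'e give $E(t)-E(s)\le C\int_\Om\cD(t)\,dx$. Hence $\tilde E:=E-\inf_\bbr E$
satisfies $\tilde E'\le-c\tilde E$. As $\tilde E$ is bounded on $\bbr$, it vanishes.
Therefore $\cD=0$, that is, $\vp_n=\bar\xi=-\vp_p$. For a.e.\ $t$, the function $V=v(t)$
is then a bounded solution of
\[
a(V,\phi)+\int_\Om\{2\sinh(V+\bar\xi)-D\}\phi\,dx=\int_\GN g\phi\,dS\quad(\phi\in\HD),
\qquad V=\log N_b-\bar\xi\ \text{ on }\GD.
\]
By monotonicity this problem has at most one bounded solution, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P4}]
Let $T>1$; its value is fixed at the end. Suppose that no $\omega_0,\tau_0$ work for this
$T$. After translations in time, there are data with $\omega^k\to0$, and pairs of
solutions satisfying \eqref{bounds} on $[-k,\infty)$, such that
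$y^k(T)>\frac12y^k(0)$. By Lemma~\ref{Ldiff}(ii), $y^k(0)>0$. By Lemma~\ref{Llim}, along
a subsequence both solutions of the pair converge to the same equilibrium $(N,P,V)$.

Divide $\zeta^k,\vt^k,\eta^k,\tilde R^k$ by $\sqrt{y^k(0)}$ and keep the notation. Then
$y^k(0)=1$ and $y^k(T)>\frac12$. By Lemma~\ref{Ldiff}(ii), along a further subsequence,
$\zeta^k$ and $\vt^k$ converge weakly in $L^2(0,T;\HD)\cap H^1(0,T;(\HD)^*)$ and strongly
in $L^2((0,T)\times\Om)$, and $\eta^k$ converges weakly in $L^2(0,T;\HD)$. Call the
limits $\zeta,\vt,\eta$, and put $y=|\zeta|_2^2+|\vt|_2^2$. Then $y(0)\le1$.

The product $\zeta^k\nabla v_1^k$ converges to $\zeta\nabla V$ weakly in $L^1$. It is
bounded in $L^2$ by Lemma~\ref{Ldiff}(i), so it also converges weakly in $L^2$. The
other drift terms in \eqref{deq} are handled in the same way. Since $NP=1$ and $Q$ is
Lipschitz, \eqref{Rt} shows that $\tilde R^k\rightharpoonup Q(N,P)(P\zeta+N\vt)$ in
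$L^2$. The last equation of \eqref{deq} passes to the limit as in Lemma~\ref{Llim}. Put
\[
\psi_n:=\zeta/N-\eta,\qquad\psi_p:=\vt/P+\eta.
\]
By \eqref{equil}, the first two limit equations read
\begin{align*}
\langle\zeta',\phi\rangle+\int_\Om\{\mu_nN\nabla\psi_n\cdot\nabla\phi
+Q(N,P)(\psi_n+\psi_p)\phi\}\,dx&=0,\\
\langle\vt',\phi\rangle+\int_\Om\{\mu_pP\nabla\psi_p\cdot\nabla\phi
+Q(N,P)(\psi_n+\psi_p)\phi\}\,dx&=0.
\end{align*}
The linear map $(\zeta,\vt)\mapsto(\psi_n,\psi_p)$ is independent of $t$, and it is
bounded and symmetric on $L^2(\Om)^2$. It is also bounded on $(\HD)^2$, by
Lemma~\ref{Ldiff}(i) applied to $V$. Hence
\[
\mathcal E:=\int_\Om(\psi_n\zeta+\psi_p\vt)\,dx
=\int_\Om\Big(\frac{\zeta^2}N+\frac{\vt^2}P\Big)dx+a(\eta,\eta)
\]
is absolutely continuous, and
\[
\mathcal E'=2\langle\zeta',\psi_n\rangle+2\langle\vt',\psi_p\rangle
\le-c(|\nabla\psi_n|_2^2+|\nabla\psi_p|_2^2).
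\]
The second expression for $\mathcal E$ gives $cy\le\mathcal E\le Cy$. The first then
gives $\mathcal E\le C(|\psi_n|_2^2+|\psi_p|_2^2)$. Therefore
$\mathcal E'\le-c\mathcal E$ and $y(t)\le Ce^{-ct}$. Using Lemma~\ref{Ldiff}(ii) once
more, we get
\[
\frac12\le\limsup_{k\to\infty}y^k(T)\le C\lim_{k\to\infty}\int_{T-1}^Ty^k\,dt
\le C_2e^{-c_2T}.
\]
The constants $C_2,c_2$ are structural and do not depend on $T$. Choosing $T$ with
$C_2e^{-c_2T}<\frac12$ gives a contradiction.
\end{proof}

\section{Time-periodic solutions}\label{S6}

\begin{proof}[Proof of Theorem~\ref{T2}]
By Proposition~\ref{P1}, a solution on $[0,\infty)$ with $\cL(0)\le L_*$ satisfies
$\cL\le L_*$ for all $t\ge0$. By \eqref{coer} and Proposition~\ref{P2}, there is
$K_*\ge\max\{\sigma,\hat C\}$ such that $n(T_*),p(T_*)\le K_*$ for every such solution.
Define
\[
\mathcal B:=\{(n_0,p_0)\in L^2(\Om)^2:\ 0\le n_0,p_0\le K_*,\ \cL(0;n_0,p_0)\le L_*\}.
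\]
This set is bounded, closed and convex. Since $\cL(t;\cdot)$ has period $T_*$, the map
$\Pi:(n_0,p_0)\mapsto(n,p)(T_*)$ sends $\mathcal B$ into itself. The set is not empty:
it contains $(n,p)(jT_*)$ for any solution on $[0,\infty)$ and all large integers $j$.

The solutions starting in $\mathcal B$ have a common upper bound $K$. This follows from
Lemma~\ref{Lloc} on $[0,\tau_{K_*}]$, and from Proposition~\ref{P2} afterwards. By
Lemma~\ref{Ldiff}(ii), any two of them satisfy
\[
y(T_*)\le C_{K,T_*}\,y(0),\qquad y(T_*)\le C_{K,T_*}\int_0^{T_*}y\,dt.
\]
The first inequality shows that $\Pi$ is continuous. By Lemma~\ref{Ldiff}(iii) and the
Aubin--Lions lemma, these solutions form a precompact set in
$L^2((0,T_*)\times\Om)^2$. The second inequality then shows that $\Pi(\mathcal B)$ is
precompact. By Schauder's theorem, $\Pi$ has a fixed point. By uniqueness, the
corresponding solution has period $T_*$, and so it extends to $\bbr$. Periodicity and
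Theorem~\ref{T1} give \eqref{bounds} for all $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
By Theorem~\ref{T1}, both solutions satisfy \eqref{bounds} on $[t_0-\tau_0,\infty)$ for
some $t_0$. We apply Proposition~\ref{P4} at the times $t_0+jT$, $j\ge0$, and
Lemma~\ref{Ldiff}(ii) in between. This gives
\[
y(t)\le Ce^{-c(t-t_0)}y(t_0)\le Ce^{-c(t-t_0)}\qquad(t\ge t_0).
\]
Together with \eqref{eta}, this is the asserted decay. Time-periodic solutions satisfy
\eqref{bounds} on all of $\bbr$. For two of them we may therefore let $t_0\to-\infty$,
and we obtain $y=0$. Existence is given by Theorem~\ref{T2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By the equation for $U$, the functional $f$ is independent of $t$. Since
$W^{1,\rho}(\Om)\subset L^\infty(\Om)$, Assumption~\ref{asp} holds with one constant
$C_0$ for all $\alpha$ with $|\alpha|\le A$. Take $\bar\xi=(\log N_b-V_0)|_\GD$ and
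$\bar g=g_0$. Since $|\int_t^{t+s}\alpha\,d\tau|\le AT_*$, we get
\[
\omega\le AT_*(|U|_{1,\GD}+|g_1|_{1,\GN}).
\]
Hence Theorem~\ref{T3} applies when $T_*$ is small.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{Lloc}]
We may take $t_0=0$. Put $\hat s:=\min\{s_+,M+1\}$, and replace $n,p$ by $\hat n,\hat p$
in the drift terms, in $R$ and in \eqref{wv}. Freezing these terms and solving two linear
heat equations defines a continuous map on $L^2((0,1)\times\Om)^2$. Its range is
precompact, by \eqref{ell} and the Aubin--Lions lemma. Schauder's theorem gives a
solution of the truncated problem on $[0,1]$. Where $n<0$ we have $\hat n=0$ and
$R(\hat n,\hat p)\le0$, so testing with $\min\{n,0\}$ gives $n\ge0$.

For $\ell\ge M$, let $u:=(n-\ell)_+$ and $m_\ell(t):=|\{n(t)>\ell\}|$. We have
$\hat n\nabla u=\nabla G$, where $G:=\int_\ell^{\ell+u}\hat s\,ds\in\HD$ and
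$0\le G\le(M+1)u$. Test the equation for $n$ with $u$, and the equation for $v$ with $G$.
By \eqref{bdry} and \eqref{supp},
\[
\tfrac12(|u|_2^2)'+\mu_n|\nabla u|_2^2\le C_M(|u|_1+|u|_{r',\GN})
\le C_Mm_\ell^{\gamma/2}|\nabla u|_2.
\]
For $\tau\le1$ and $\Phi(\ell):=\int_0^\tau m_\ell^\gamma\,dt$, it follows that
\[
\kappa^2\Big(\sup_{[0,\tau]}m_{\ell+\kappa}+\int_0^\tau m_{\ell+\kappa}^{1/3}dt\Big)
\le\sup_{[0,\tau]}|u|_2^2+\int_0^\tau|u|_6^2\,dt\le C_M\Phi(\ell)\qquad(\kappa>0).
\]
Writing $m^\gamma=m^{\gamma-1/3}m^{1/3}$, we get
$\Phi(\ell+\kappa)\le(C_M\kappa^{-2}\Phi(\ell))^{\gamma+2/3}$. The exponent exceeds $1$,
and $\Phi(M)\le\tau|\Om|^\gamma$. Iteration over the levels $M+1-2^{-j}$ therefore gives
$\Phi(M+1)=0$ if $\tau=\tau_M$ is small. By symmetry, $0\le n,p\le M+1$ on
$[0,\tau_M]$, and the truncation has no effect there.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lmos}]
We use the Moser iteration in the form due to Alikakos \cite{Al}. The second inequality
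in \eqref{nash}, with $\kappa=\min\{1,(2Aq)^{-1}\}$, gives
\[
J_q'+\tfrac12K_q\le C_Aq^{\beta+1}(1+J_{q/2})^2.
\]
The first gives $J_q^{5/3}\le CK_qJ_{q/2}^{4/3}$. Put $t_k:=t-2^{-k}\tau$ and
$B_k:=1+\sup_{[t_k,t]}J_{2^k}$. For $q=2^k$ with $k\ge1$, the function
$y:=J_q/B_{k-1}^2$ satisfies $y'+cy^{5/3}\le C_Aq^{\beta+1}$ on $[t_{k-1},t]$. By
\eqref{ode}, $B_k\le C_{A,\tau}^kB_{k-1}^2$ with $C_{A,\tau}\ge1$. Since
$\sum_kk2^{-k}=2$, we get $B_k^{1/2^k}\le C_{A,\tau}^2(1+A)$. Now let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lchi}]
\emph{Step 1. If $u\in\HD$ and $h=u^2$ is harmonic in $\Om$, then $u=0$.}

Otherwise $h>0$ in $\Om$. Fix a closed ball $B\subset\Om$ with center $x_0$. By
Dahlberg's theorem \cite{Da}, the harmonic measure of the bounded Lipschitz domain $\Om$
at $x_0$ has the form $k_0\,dS$, with $k_0\in L^2(\partial\Om)$ and $k_0>0$ a.e. Let
$\Theta\in H^1_0(\Om)$ solve $-\Delta\Theta=|B|^{-1}\mathbf 1_B$. Then
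\begin{equation}\label{green}
\int_\Om\nabla\Theta\cdot\nabla F\,dx=\frac1{|B|}\int_BF\,dx
-\int_{\partial\Om}k_0F\,dS\qquad(F\in H^1(\Om)).
\end{equation}
For $F\in C^\infty(\overline\Om)$, this follows by subtracting from $F$ the harmonic
function with the same boundary values and using the mean value property. The general
case follows by density.

The function $\Theta$ is nonnegative, continuous on $\overline\Om$, zero on
$\partial\Om$, and harmonic outside $B$. By the maximum principle, $\Theta\le C_uh$. For
$0<\nu<1/2$, take $F=\log\min\{h+\nu,1\}$ in \eqref{green}. We have $F\le0$,
$F=\log\nu$ on $\GD$, and $F\ge-C_u$ on $B$. So the right-hand side is at least
$|\log\nu|\int_\GD k_0\,dS-C_u$. On the other hand,
\[
|\nabla F|\le\frac{2|\nabla u|}{\sqrt{h+\nu}}\le\frac{C_u|\nabla u|}{\sqrt{\Theta+\nu}},
\qquad
\int_\Om\frac{|\nabla\Theta|^2}{\Theta+\nu}\,dx
=\frac1{|B|}\int_B\log\Big(1+\frac\Theta\nu\Big)dx\le C|\log\nu|.
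\]
So the left-hand side is at most $C_u|\log\nu|^{1/2}$. Since $\int_\GD k_0\,dS>0$, this
is impossible for small $\nu$.

\emph{Step 2. Construction of $\chi_\Lambda$.}

Let $\mathcal K:=\{u^2:u\in\HD,\ |u|_2=1\}\subset L^2(\Om)$ and
$\mathcal I(h):=|\nabla\sqrt h|_2^2$. Both $\mathcal K$ and $\mathcal I$ are convex,
because $|\nabla(u_1^2+u_2^2)^{1/2}|^2\le|\nabla u_1|^2+|\nabla u_2|^2$. Since $\HD$
embeds compactly in $L^4(\Om)$, the sublevel sets of $\mathcal I$ in $\mathcal K$ are
compact in $L^2(\Om)$, and $|h|_2\le C_S\mathcal I(h)$ on $\mathcal K$ for some $C_S$.

Let $\mathsf P$ be the orthogonal projection of $L^2(\Om)$ onto the closure of
$\Delta C_c^\infty(\Om)$. By Weyl's lemma, its kernel consists of harmonic functions. Let
$h_j$ minimize $\mathcal I(h)+j|\mathsf Ph|_2^2$ on $\mathcal K$, and let $\lambda_j$ be
the minimum. If $\lambda_j$ were bounded, a subsequence of $h_j$ would converge to a
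harmonic element of $\mathcal K$, contrary to Step 1. We can thus fix $j$ with
$\lambda_j\ge2\Lambda$.

For $h\in\mathcal K$, compare $h_j$ with $h_j+\kappa(h-h_j)$ and let $\kappa\downarrow0$.
By the convexity of $\mathcal I$,
\[
\mathcal I(h)+2j\int_\Om h\,\mathsf Ph_j\,dx
\ge\mathcal I(h_j)+2j|\mathsf Ph_j|_2^2\ge2\Lambda.
\]
Choose $\chi_\Lambda\in C_c^\infty(\Om)$ with
$|\Delta\chi_\Lambda+j\mathsf Ph_j|_2\le1/(2C_S)$. Then, for $h\in\mathcal K$,
\[
\Lambda+\int_\Om h\Delta\chi_\Lambda\,dx
\le\frac12\mathcal I(h)+\int_\Om h(\Delta\chi_\Lambda+j\mathsf Ph_j)\,dx
\le\mathcal I(h).
\]
The lemma follows by homogeneity.
\end{proof}

\end{document}
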